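# On compact perturbations of subnormal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Brown–Douglas–Fillmore theorem, the Fredholm index is the only obstruction to lifting a normal element of the Calkin algebra to a normal operator. We prove the corresponding statement for subnormal operators. An operator is a compact perturbation of a subnormal operator if and only if its image in the Calkin algebra is subnormal and all of its Fredholm indices are non-positive. No assumption is made on the essential spectrum. In particular, the compact perturbations of subnormal operators form a norm closed set.

## 1. Introduction

Let $T$ be a bounded operator on a separable infinite-dimensional Hilbert space, and let $\pi(T)$ be its image in the Calkin algebra. In 1973, Brown, Douglas, and Fillmore [BDF] showed that $T$ is normal plus compact precisely when $\pi(T)$ is normal and $\operatorname{ind}(T-\lambda)=0$ for all $\lambda$ outside the essential spectrum $\sigma_e(T)$.

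An operator is *subnormal* if it is the restriction of a normal operator to an invariant subspace. By the Bram–Halmos criterion [Con, Chapter II], this is equivalent to positivity of the matrices $[T^{*j}T^i]_{i,j=0}^n$ for all $n$. The latter condition makes sense in any unital $C^*$-algebra, and $T$ is called *essentially subnormal* if $\pi(T)$ satisfies it. A subnormal operator $S$ has $\ker(S-\lambda)\subset\ker(S-\lambda)^*$. Therefore every member $T$ of the set $\mathcal S+\mathcal K$ of compact perturbations of subnormal operators is essentially subnormal and satisfies
$$\operatorname{ind}(T-\lambda)\le 0,\qquad \lambda\notin\sigma_e(T).\tag{1.1}$$

**Question 1.1.** Does every essentially subnormal operator satisfying (1.1) belong to $\mathcal S+\mathcal K$?

The closest earlier work is that of Feldman [Fe], who proved that every essentially subnormal operator is a restriction of an operator of the form normal plus compact. Thus $T$ is, modulo compact operators, the compression of a normal operator to an *essentially* invariant subspace. Question 1.1 asks for an exactly invariant one. If $\pi(T)$ is normal, a positive answer follows from [BDF] by comparison with Bergman operators. If $\pi(T)$ is an isometry, it follows from the polar decomposition. The quantitative refinements of [BDF] in [BD, KS] concern operators with compact or small self-commutator, whereas here the self-commutator may have large essential norm. We are not aware of an earlier answer in the general case.

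### 1.1. Essentially subnormal operators: the main result and an outline

**Theorem 1.2.** *An operator belongs to $\mathcal S+\mathcal K$ if and only if it is essentially subnormal and satisfies (1.1).*

We write $A\equiv A'$ if $A-A'$ is compact, and $A\sim A'$ if $UAU^*\equiv A'$ for some unitary $U$. Theorem 1.2 is obtained from two results, neither of which involves the index. The first solves the problem in a larger space.

**Theorem 1.3.** *If $T$ is essentially subnormal, then there are an essentially normal operator $L$ and a subnormal operator $S$ such that*
$$T\oplus L\sim S,\qquad \sigma(S)\subset\sigma_e(T).$$

The second returns to the original space.

**Theorem 1.4.** *Let $T$ be essentially subnormal, and let $D$ be a diagonal operator with eigenvalues in $\sigma_e(T)$. If $T\oplus D\in\mathcal S+\mathcal K$, then $T\in\mathcal S+\mathcal K$.*

**Proof of Theorem 1.2.** Necessity was explained above. For sufficiency, put $X=\sigma_e(T)$ and take $L,S$ from Theorem 1.3. Then $\sigma_e(L)\subset X$, and $\operatorname{ind}(L-\lambda)=-\operatorname{ind}(T-\lambda)$ off $X$. By (1.1) and Lemma 2.3, there is an essentially normal subnormal operator $B$ with $\sigma_e(B)\subset X$ and the same indices as $T$ off $X$. Let $D$ be diagonal with $\sigma(D)=\sigma_e(D)=X$. By [BDF], $L\oplus B\oplus D\sim D$. Hence
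$$T\oplus D\sim T\oplus L\oplus B\oplus D\sim S\oplus B\oplus D,$$
and Theorem 1.4 applies. ∎

**Corollary 1.5.** *The set $\mathcal S+\mathcal K$ is norm closed. Moreover, $T$ is essentially subnormal if and only if $T\oplus N\in\mathcal S+\mathcal K$ for some normal $N$.*

*Proof.* Both conditions in Theorem 1.2 pass to norm limits. For the second claim, essential subnormality passes to direct summands, and $T\oplus N$ satisfies (1.1) if $\sigma_e(N)$ is a disc containing $\sigma_e(T)$. ∎

The essential spectrum $X$ can be any non-empty compact set, for example a Swiss cheese, and it cannot be enlarged or rescaled in the course of the proof. We therefore work with the algebra $R(X)$, the closure in $C(X)$ of the rational functions with poles off $X$. The argument has three parts.

1. We show that matrix-valued approximation by $R(X)$ can be carried out uniformly in the size of the matrices. Vitushkin's scheme gives this up to a constant, and a power trick removes the constant. The outcome is an exactly $R(X)$-invariant subspace that contains $T$ as an essential direct summand, with no control over the other summand.
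2. We renorm this model by adding area integrals with weights $e^{-\beta|z|^2}|z-w|^{-1}$, where $\beta$ tends to infinity slowly along a quasicentral partition of unity. An explicit solution of the $\bar\partial$-equation shows that the other summand becomes essentially normal.
3. Voiculescu's theorem absorbs the eigenvalues of $D$ that lie in the left essential spectrum of $T$. At the remaining eigenvalues, $T-\lambda$ has index $-\infty$. We use the infinite multiplicity available there to realize this part of $D$ as an exact quotient, and pass to the kernel.

### 1.2. Plan of the paper

Section 2 collects known facts. Sections 3, 4, and 5 carry out the three steps above, with Theorem 1.3 proved in Section 4 and Theorem 1.4 in Section 5. The function theory that we need is in Appendix A.

## 2. Preliminaries

All Hilbert spaces are separable. We write $dA$ for area measure, and $C$ for constants that may change from line to line. Tensor products of function spaces or $C^*$-algebras with other spaces are algebraic, and tensor products of Hilbert spaces are completed.

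**Proposition 2.1.**

1. (Voiculescu [Vo]) *If $\rho$ is a unital representation of $C^*(1,\pi(T))$ on a separable space, then $T\sim T\oplus\rho(\pi(T))$.*
2. ([BDF]) *Essentially normal operators with the same essential spectrum and the same indices are equivalent under $\sim$.*
3. (Choi–Effros [CE]) *For compact $X\subset\mathbb C$, every unital completely positive map from $C(X)$ to the Calkin algebra has a unital completely positive lift.*
4. (Wittstock, Paulsen [Pa, Chapter 8]) *A complete contraction into $B(K)$ extends to a complete contraction on any larger operator space. On a unital $C^*$-algebra, it has the form $W^*\rho(\cdot)V$, where $\rho$ is a unital representation and $V,W$ are contractions.*
5. (Arveson [Ar]) *Let $P$ be a projection, $\mathcal D$ a countable set of operators, and $\mathcal Y_2,\mathcal Y_3,\dots$ finite sets of operators. There are positive finite rank operators $f_1,f_2,\dots$ commuting with $P$ such that $\sum f_n^2=1$, $f_nf_m=0$ for $|n-m|>1$, and*
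$$\sum_n\|[f_n,d]\|<\infty\quad(d\in\mathcal D),\qquad \|f_ny\|\le\|\pi(y)\|+2^{-n}\quad(y\in\mathcal Y_n).$$

In (5), one takes $f_n=(e_n-e_{n-1})^{1/2}$, where $e_0=0$ and $(e_n)$ is a sufficiently sparse quasicentral approximate unit with $e_{n+1}e_n=e_n$, diagonal in a basis that diagonalizes $P$.

For an essentially subnormal $T$, we put
$$X=\sigma_e(T),\qquad Y=\{\lambda:\pi(T)-\lambda\text{ is not left invertible}\},\qquad \Omega=X\setminus Y.$$
Since $Y$ is closed and contains $\partial X$, the set $\Omega$ is open and $\partial\Omega\subset Y$. Let $S_0$, acting on $H_0$, be the image of $\pi(T)$ under a faithful unital representation of $C^*(1,\pi(T))$. Then $S_0$ is subnormal and $\sigma(S_0)=X$. For $\lambda\in\Omega$, the operator $S_0-\lambda$ is bounded below and not surjective.

**Lemma 2.2.** *We have $T\sim T\oplus A$ if $A$ is a countable direct sum of copies of $S_0$, a diagonal operator with $\sigma_e(A)\subset Y$, or a finite matrix.*

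*Proof.* For $\lambda\in Y$, choose unit vectors with $(S_0-\lambda)x_k\to0$. By hyponormality, $(S_0-\lambda)^*x_k\to0$. The corresponding vector states therefore converge to a character sending $\pi(T)$ to $\lambda$. Hence each listed $A$ is a compact perturbation of the image of $\pi(T)$ under a representation, and Proposition 2.1(1) applies. ∎

If $S$ is the restriction of a normal operator $N$ to an invariant subspace $M$, then
$$S^*S-SS^*=\mathsf H^*\mathsf H,\qquad \mathsf H:=(1-P_M)N^*|_M.\tag{2.1}$$

**Lemma 2.3.** *Assign an integer $n_G\ge0$ to each bounded component $G$ of $\mathbb C\setminus X$. There is an essentially normal subnormal operator $B$ with $\sigma_e(B)\subset X$ and $\operatorname{ind}(B-\lambda)=-n_G$ for $\lambda\in G$.*

*Proof.* Let $B_G$ be multiplication by $z$ on the Bergman space of $G$. It has index $-1$ on $G$, and its resolvent at $\lambda\notin X\cup G$ is bounded by $\operatorname{dist}(\lambda,X)^{-1}$. For $f$ in the Bergman space, $\bar zf$ differs from the Cauchy transform of $f1_G$ by an analytic function. The Cauchy transform is compact on $L^2(G)$, with norm at most $C\operatorname{Area}(G)^{1/2}$. By (2.1), the self-commutator of $B_G$ is compact with norm at most $C\operatorname{Area}(G)$. Take the direct sum of $n_G$ copies of each $B_G$. ∎

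## 3. Rational approximation and completely contractive lifts

We abbreviate $R=R(X)$ and write
$$\mathcal Cg(z)=\frac1\pi\int_X\frac{g(\zeta)}{z-\zeta}\,dA(\zeta).$$

### 3.1. Approximation that is uniform in the matrix size

Let $\mathsf B=\prod_n\mathsf B_n$ be the $\ell^\infty$-product of a sequence of matrix algebras. Consider the following algebras, where the products again consist of bounded sequences:
$$\mathfrak B=\prod_nC(X,\mathsf B_n),\qquad \mathfrak C=C(X,\mathsf B)\subset\mathfrak B,\qquad \mathfrak H=\prod_nR\otimes\mathsf B_n\subset\mathfrak B.$$
An element of $\mathfrak H$ need not be an equicontinuous sequence. The next proposition says that, as an approximant, it can be replaced by an equicontinuous one. It is related in spirit to Davie's theorem on bounded pointwise approximation [Da], and it relies on the tightness of $R(X)$ in the sense of Cole and Gamelin [CG].

**Proposition 3.1.** *Let $p,q\in\mathsf B$ be projections, $F\in C(X)\otimes\mathsf B$, and $G\in p\mathfrak Hq$. Then*
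$$\operatorname{dist}(F,R\otimes p\mathsf Bq)\le\|F-G\|.$$

*Proof.* A bounded operator on $C(X)$ acts entrywise on $\mathfrak B$ with the same norm. A compact one is a norm limit of finite rank operators, so it maps $\mathfrak B$ into $\mathfrak C$.

Let $\theta_k$ be the operators of Lemma A.1. Define $\Theta:\mathfrak B\to\mathfrak C^{**}$ as their pointwise weak* limit along a free ultrafilter. By that lemma, $\Theta$ is a bounded $\mathfrak C$-bimodule map which is the identity on $\mathfrak C$. Let $\mathcal M\subset\mathfrak C^*$ be the annihilator of $R\otimes\mathsf B$. Since $\theta_k(\mathfrak H)\subset R\otimes\mathsf B$, every $\mu\in\mathcal M$ vanishes on $\Theta(\mathfrak H)$.

As $\mathcal M$ is a $\mathsf B$-bimodule and $C(X)$ is central, the set
$$\{x\in\mathfrak C^{**}:\mu(ax)=0\text{ for all }\mu\in\mathcal M,\ a\in C(X)\}$$
is a weak* closed ideal. Write it as $(1-e)\mathfrak C^{**}$, where $e$ is a central projection.

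We first show that $e\Theta$ is multiplicative on $\mathfrak H$. Let $X_0$ and $\varepsilon_k$ be as in Lemma A.2. For $a\in C_c^\infty(\mathbb C)$, put $\mathcal C_af=\mathcal C(1_{X_0}f\bar\partial a)$. This is a compact operator on $C(X)$. For $G_1\in\mathfrak H$, property (R2) gives $aG_1-\mathcal C_aG_1\in\mathfrak H$, and therefore
$$\mu(a\Theta(G_1))=\mu(\mathcal C_aG_1),\qquad\mu\in\mathcal M.\tag{3.1}$$
For $G_1,G_2\in\mathfrak H$, it follows that
$$\mu(a\Theta(G_1)\Theta(G_2))=\lim_k\mu\big(a\Theta(\theta_k(G_1)G_2)\big)=\lim_k\mu\big(\mathcal C_a(\theta_k(G_1)G_2)\big).$$
On the other hand,
$$\|\mathcal C_a((\theta_kG_1-G_1)G_2)\|\le\|\bar\partial a\|_\infty\|G_1\|\|G_2\|\sup_{z\in X}\int_{X_0}\frac{\varepsilon_k(\zeta)}{|z-\zeta|}\,dA(\zeta)\longrightarrow0$$
by Hölder's inequality and bounded convergence. By (3.1), the preceding limit equals $\mu(a\Theta(G_1G_2))$, which proves multiplicativity.

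Consequently, $e\Theta$ is a bounded homomorphism on the closed algebra $\mathfrak D$ spanned by $C(X)\mathfrak H$. This algebra contains $\mathfrak C$. We claim that $e\Theta$ is contractive on it. Let $d\in\mathfrak D$ with $\|d\|\le1$, and put $x=e\Theta(d)$. By Kaplansky's density theorem, there are $b_\alpha\in\mathfrak C$ with $\|b_\alpha\|\le\|x\|$ and $b_\alpha\to x^*$ strongly. Then
$$e\Theta((b_\alpha d)^m)=(b_\alpha x)^m\longrightarrow(x^*x)^m$$
strongly. Hence $\|x\|^{2m}\le\|\Theta\|\|x\|^m$ for all $m$, and so $\|x\|\le1$.

Define $\Theta_0$ in the same way as $\Theta$, using finite rank contractions on $C(X)$ that converge strongly to the identity. Put
$$y=e\Theta(G)+(1-e)\Theta_0(G).$$
Then $y=pyq$ and $\|F-y\|\le\|F-G\|$. If $\mu\in\mathfrak C^*$ annihilates $R\otimes p\mathsf Bq$, then $\mu'=\mu(p\,\cdot\,q)$ belongs to $\mathcal M$, so that $\mu(y)=\mu'(y)=\mu'(\Theta(G))=0$. Thus $|\mu(F)|\le\|\mu\|\|F-G\|$, and the Hahn–Banach theorem completes the proof. ∎

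### 3.2. A lifting result

**Proposition 3.2.** *Let $\mathcal A=M_2(C(X))$ and $\mathcal J=Re_{21}$. Let $\Phi:\mathcal A\to B(K)$ be a complete contraction such that $\Phi(\mathcal J)$ consists of compact operators. Then there is a complete contraction $\Phi'$ with $\Phi'(\mathcal J)=0$ and $\Phi'(x)\equiv\Phi(x)$ for all $x$.*

*Proof.* Let $\varepsilon>0$, and let $x_1,\dots,x_r\in\mathcal A$ represent a basis $\dot x_i$ of a subspace $\mathcal E\subset\mathcal A/\mathcal J$. Choose a sequence $\sum_i\dot x_i\otimes b_{in}\in\mathcal E\otimes M_{k_n}$ of elements of norm less than one, containing a dense subset of the open unit ball of each $\mathcal E\otimes M_k$. The sequences $b_i=(b_{in})_n$ are bounded.

Put $F=\sum x_i\otimes b_i$. By the definition of the quotient norms, there are $G_n\in\mathcal J\otimes M_{k_n}$ with $\|F_n-G_n\|<1$. Apply Proposition 3.1 with $\mathsf B_n=M_2\otimes M_{k_n}$, $p=e_{22}$, and $q=e_{11}$. It provides finitely many $y_j\in\mathcal J$ and $c_j\in\prod M_{k_n}$ such that
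$$\Big\|\sum x_i\otimes b_i-\sum y_j\otimes c_j\Big\|<1+\varepsilon.$$
Choose a finite rank projection $P$ with $\sum\|(1-P)\Phi(y_j)\|\|c_j\|<\varepsilon$. Applying $(1-P)\Phi\otimes\mathrm{id}$, we see that the map $\dot x_i\mapsto(1-P)\Phi(x_i)$ has completely bounded norm at most $1+2\varepsilon$ on $\mathcal E$. Divide it by $1+2\varepsilon$ and extend it to $\mathcal A/\mathcal J$ by Proposition 2.1(4).

Now let $(x_i)$ be a dense sequence in $\mathcal A$. We have shown that there are complete contractions $\Psi_n$ vanishing on $\mathcal J$ with $\|\pi(\Psi_n(x_i)-\Phi(x_i))\|\le2^{-n}$ for $i\le n$. Apply Proposition 2.1(5) with $\mathcal D=\{\Phi(x_i)\}$ and $\mathcal Y_n=\{\Psi_n(x_i)-\Phi(x_i):i\le n\}$. Put $\Phi'=\sum f_n\Psi_n(\cdot)f_n$. Then
$$\Phi'(x_i)-\Phi(x_i)=\sum_nf_n(\Psi_n(x_i)-\Phi(x_i))f_n+\sum_nf_n[\Phi(x_i),f_n]$$
is a norm convergent sum of finite rank operators. ∎

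### 3.3. A first exact model

**Proposition 3.3.** *Let $T$ be essentially subnormal. There are a finite measure $\nu$ on $X$ and subspaces*
$$H\subset M_0\subset K=\bigoplus_{n\ge1}L^2(\nu;\ell^2)$$
*with the following properties. Here $N$ is multiplication by the variable $w\in X$, $Q_n$ is the projection onto the $n$th summand, $P$ and $P_0$ are the projections onto $H$ and $M_0$, and $Z=P_0-P$.*

- (a) *$PN|_H\sim T$.*
- (b) *$M_0$ is invariant under all $Q_n$ and all $f(N)$ with $f\in R$.*
- (c) *$Za(N)P$ is compact for every $a\in C(X)$.*
- (d) *$Q_nP$ has finite rank, and $Q_nPQ_m=0$ for $|n-m|>1$.*

*Proof.* The minimal normal extension of $S_0$ has spectrum in $\sigma(S_0)=X$. Compressing its functional calculus to $H_0$ gives a unital completely positive map $\varphi:C(X)\to C^*(1,S_0)\cong C^*(1,\pi(T))$, with $\varphi(\bar z^jz^i)=S_0^{*j}S_0^i$. For $f\in R$ we have $\varphi(|f|^2)=\varphi(f)^*\varphi(f)$.

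Lift $\varphi$ by Proposition 2.1(3) and take a Stinespring dilation. We obtain a normal operator $N'$ with spectrum in $X$, acting on a space $K'$ that contains the space $H'$ of $T$. With $p_1=P_{H'}$ and $p_2=1-p_1$,
$$p_1N'|_{H'}\equiv T,\qquad p_2f(N')p_1\equiv0\quad(f\in R).$$
Apply Proposition 3.2 to the unital completely positive map $\Phi([a_{ij}])=\sum p_ia_{ij}(N')p_j$. By Proposition 2.1(4),
$$\Phi'([a_{ij}])=\sum W_i^*a_{ij}(N)V_j,$$
where $N$ is normal on a space $K$, $\sigma(N)\subset X$, and the columns $V=(V_1,V_2)$ and $W=(W_1,W_2)$ are contractions from $K'$ to $K\oplus K$.

Since $W^*V\equiv1$ and $(V-W)^*(V-W)\le2-W^*V-V^*W$, we have $V\equiv W$. Thus $V_i^*a(N)V_j\equiv p_ia(N')p_j$. In particular, $V_j\equiv V_jp_j$, and $U=V_1+V_2$ satisfies $U^*a(N)U\equiv a(N')$ for all $a$. It follows that
$$a(N)U\equiv Ua(N'),\qquad U\equiv V_1p_1+W_2,\qquad Up_1\equiv V_1p_1.\tag{3.2}$$
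We also have the exact relation $W_2^*f(N)V_1=0$ for $f\in R$.

The operator $V_1|_{H'}$ is an isometry modulo compact operators. We can make it injective by adding to $K$ a finite-dimensional eigenspace of $N$, and adding to $V_1$ a finite rank operator with values in that eigenspace. This preserves all the relations above.

Let $H=V_1H'$, and let $M_0$ be the closed span of the spaces $f(N)H$, $f\in R$. The polar decomposition of $V_1|_{H'}$ gives (a). Since $M_0\perp\operatorname{ran}W_2$, we have $ZW_2=ZV_1p_1=0$. By (3.2),
$$Za(N)V_1p_1\equiv ZUa(N')p_1\equiv0,$$
which is (c).

It remains to introduce the grading. Adding a normal summand, we may assume that $N$ is multiplication by $w$ on $L^2(\nu;\ell^2)$. Take $f_n$ from Proposition 2.1(5) with $\mathcal D=\{N,P_0\}$. The isometry $v:x\mapsto(f_nx)_n$ intertwines $P_0$ and each $a(N)$ with their infinite amplifications modulo compact operators. Replace $K,N,M_0$ by their infinite amplifications, and $H$ by $vH$. Then (a), (b), and (c) hold. The new projection $P$ has matrix entries $f_nPf_m$, which gives (d). ∎

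## 4. The essentially normal complement

In this section we prove Theorem 1.3. After multiplying $T$ by a constant, we assume that $X$ lies in the closed unit disc.

### 4.1. Weighted Cauchy transforms

For $w\in X$ and $\beta\ge0$, consider the measure
$$dm_{\beta,w}(z)=d\delta_w(z)+\frac{e^{-\beta|z|^2}}{|z-w|}\,1_X(z)\,dA(z),$$
and denote its $L^2$ norm by $\|\cdot\|_{\beta,w}$. The area part has mass at most $C(1+\beta)^{-1/2}$, and
$$e^{-\beta/2}\|g\|_{0,w}\le\|g\|_{\beta,w}\le\|g\|_{0,w},\qquad\int_X\Big(1+\frac1{|\zeta-w|}\Big)|g(\zeta)|\,dA\le C\|g\|_{0,w}.\tag{4.1}$$
We use the Cauchy kernel with a Gaussian weight factor, as in Berndtsson and Andersson [BA], modified so that it vanishes at $z=w$:
$$G_\beta g(z)=\frac1\pi\int_Xe^{\beta\bar\zeta(z-\zeta)}\Big(\frac1{z-\zeta}-\frac1{w-\zeta}\Big)g(\zeta)\,dA(\zeta).$$
Then $G_\beta=\mathcal C+E_\beta$, where
$$E_\beta g(z)=\frac1\pi\int_X\bigg(\frac{e^{\beta\bar\zeta(z-\zeta)}-1}{z-\zeta}-\frac{e^{\beta\bar\zeta(z-\zeta)}}{w-\zeta}\bigg)g(\zeta)\,dA(\zeta)$$
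is an entire function of $z$. Its $j$th Taylor coefficient at $0$ has the form
$$\int_Xb_jg\,dA-\mathcal C(c_jg)(w),\tag{4.2}$$
where $b_j$ and $c_j$ are smooth functions that depend on $\beta$ but not on $w$.

**Lemma 4.1.** *The following hold uniformly in $w\in X$.*

- (i) *For every $\varepsilon>0$ there are finitely many $a_i,b_i\in C(X)$, independent of $w$, such that $\|\mathcal Cg-\sum a_i\int_Xb_ig\,dA\|_{0,w}\le\varepsilon\|g\|_{0,w}$.*
- (ii) *$\|G_\beta g\|_{\beta,w}\le C\beta^{-1/4}\|g\|_{\beta,w}$ for $\beta\ge1$.*
- (iii) *$|E_\beta g(z)|+|\partial_\beta E_\beta g(z)|\le Ce^{4\beta}\|g\|_{0,w}$ for $|z|\le3$.*

*Proof.* Write $s=|z-w|$, $t=|\zeta-w|$, and $d=|z-\zeta|$.

(i) Split the Cauchy kernel into a continuous kernel and a remainder bounded by $d^{-1}1_{\{d<\delta\}}$. The operator $\mathcal C_\delta$ given by the remainder satisfies
$$|\mathcal C_\delta g(z)|^2\le2\pi\delta\int_X|g|^2d^{-1}dA.$$
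Since $t\le s+d$, we have $(sd)^{-1}\le t^{-1}(s^{-1}+d^{-1})$, and hence $\int d^{-1}dm_{0,w}(z)\le C/t$. Therefore $\|\mathcal C_\delta g\|_{0,w}^2\le C\delta\|g\|_{0,w}^2$. The continuous kernel is a uniform limit of finite sums $\sum a_i(z)b_i(\zeta)$.

(ii) The atom does not contribute, because $G_\beta g(w)=0$. After conjugation by the square root of the weight, the kernel of $G_\beta$ on $L^2(X,dA)$ has modulus
$$\frac1\pi\,\frac{s^{1/2}}{t^{1/2}d}\,e^{-\beta d^2/2}\le d^{-1}e^{-\beta d^2/2}+(td)^{-1/2}e^{-\beta d^2/2}.$$
The first term is a convolution kernel of $L^1$ norm $C\beta^{-1/2}$. The second has Hilbert–Schmidt norm at most $C\beta^{-1/4}$.

(iii) The first fraction in $E_\beta$ equals $\bar\zeta\int_0^\beta e^{\tau\bar\zeta(z-\zeta)}d\tau$. Now use $|\bar\zeta(z-\zeta)|\le4$ and (4.1). ∎

### 4.2. Proof of Theorem 1.3: the entire part of the kernel

Fix the data of Proposition 3.3. Let $m_\beta$ be the measure $dm_{\beta,w}(z)\,d\nu(w)$ on $X\times X$, and put
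$$\mathcal N_0=\bigoplus_{n\ge1}L^2(m_0;\ell^2),$$
with norm $\|\cdot\|_0$. We regard $f\otimes x\in C(X)\otimes K$ as the element $f(z)x(w)$ of $\mathcal N_0$. Restriction to the diagonal is a contraction
$$\Gamma:\mathcal N_0\to K,\qquad\Gamma g(w)=g(w,w),\qquad\Gamma(f\otimes x)=f(N)x.$$

The operators of Subsection 4.1 act in the variable $z$, for each $w$ and each coordinate. Let $\mathcal H$ be the Hardy space of the disc $|z|<2$. By Lemma 4.1(iii), $E_\beta$ is a bounded operator from $\mathcal N_0$ to $\mathcal H\otimes K$, its Taylor expansion converges in operator norm, and
$$\|E_\beta-E_{\beta'}\|\le Ce^{4\max(\beta,\beta')}|\beta-\beta'|.\tag{4.3}$$

We write $Q_n$ for the coordinate projections in all these spaces, put $Q_I=\sum_{n\in I}Q_n$, and also write $P$ for $1\otimes P$ on $\mathcal H\otimes K$. An operator $A$ is *banded*, of width $l$, if $Q_nAQ_m=0$ for $|n-m|>l$. The operators $\Gamma,\mathcal C,E_\beta,a(N),P_0$ have width $0$, while $P$ and $Z$ have width $1$.

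By (d), the space $H_{\rm fin}$ of finitely supported vectors in $H$ is dense in $H$. Put
$$J_0=\{g\in R\otimes H_{\rm fin}:P\Gamma g=0\}.$$
By (b),
$$\Gamma g=Z\Gamma g,\qquad g\in J_0.\tag{4.4}$$
Call a linear map on $J_0$ *negligible* if, for every $\varepsilon>0$, it is the restriction of a bounded banded operator $A$ defined on $\mathcal N_0$ with $\limsup_n\|Q_{[n,\infty)}A\|\le\varepsilon$.

**Lemma 4.2.** *For every fixed $\beta$, the map $(1-P)E_\beta:J_0\to\mathcal H\otimes K$ is negligible.*

*Proof.* It suffices to treat each Taylor coefficient. The first term of (4.2) belongs to $H$. So it is enough to prove, for each smooth $c$, that $g\mapsto(1-P)x$ is negligible, where
$$x=\Gamma\mathcal C(cg).$$
We compare two descriptions of $x$. Write $P_0^\perp=1-P_0$.

Choose $a\in C_c^\infty(\mathbb C)$ with $\bar\partial a=c$ on $X$. By (R2), $ag-\mathcal C(cg)\in R\otimes H_{\rm fin}$. Hence $a(N)\Gamma g-x\in M_0$, and (4.4) gives
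$$P_0^\perp x=P_0^\perp a(N)Z\Gamma g.\tag{4.5}$$

On the other hand, given $\varepsilon>0$, Lemma 4.1(i) yields
$$x=AUg+Wg,\qquad\|W\|\le\varepsilon.\tag{4.6}$$
Here $Ug=(\int_Xb_icg\,dA)_{i=1}^r$, which lies in $H^r$ for $g\in J_0$, and $A$ is the row $(a_1(N)P,\dots,a_r(N)P)$. The operators $U$ and $W$ are bounded on $\mathcal N_0$ and have width $0$.

By (c), $ZA$ is compact. So is $A^*P_0^\perp a(N)Z$, since its entries are
$$P(\bar a_ia)(N)Z-P\bar a_i(N)\,Pa(N)Z-P\bar a_i(N)Z\,a(N)Z.$$
Let $\Lambda=P_0^\perp AA^*P_0^\perp$ and $\kappa>\|\Lambda\|$. By the spectral theorem, for large $m$ the banded contraction $V=(1-\Lambda/\kappa)^m$ satisfies $\|VP_0^\perp AU\|\le\varepsilon$. As $1-V$ is a polynomial in $\Lambda$ without constant term, $(1-V)P_0^\perp a(N)Z$ is compact.

Now write $1-P=Z+(1-V)P_0^\perp+VP_0^\perp$. Use (4.5) in the middle term and (4.6) in the other two:
$$(1-P)x=\big[ZAU+(1-V)P_0^\perp a(N)Z\Gamma\big]g+\big[ZW+VP_0^\perp AU+VP_0^\perp W\big]g.$$
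Both brackets are banded. The first is compact, and the second has norm at most $3\varepsilon$. ∎

### 4.3. Proof of Theorem 1.3: the renormed model

Put $\beta_k=1+\frac1{10}\log k$ for $k\ge1$. By Lemma 4.2, there are operators $A_k$ of width $l_k\ge1$ and integers $n_k$ such that
$$A_k=(1-P)E_{\beta_k}\text{ on }J_0,\qquad\|Q_{[n_k,\infty)}A_k\|\le1/k.$$
Partition $\mathbb N$ into consecutive finite intervals $I_1,I_2,\dots$ so long that $\min I_k\ge n_k$ and $|I_{k\pm1}|\ge l_k$ for $k\ge2$. Put $I_k^+=I_{k-1}\cup I_k\cup I_{k+1}$ and
$$\mathcal N=\bigoplus_k\bigoplus_{n\in I_k}L^2(m_{\beta_k};\ell^2).$$
Let $\widetilde N$ be multiplication by $z$ on $\mathcal N$, let $M$ be the closure of $R\otimes H_{\rm fin}$ in $\mathcal N$, and let $S=\widetilde N|_M$. Then $S$ is subnormal. Since $M$ is invariant under $R$, we have $\sigma(S)\subset X$. Let $J$ be the closure of $J_0$ in $M$.

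**Lemma 4.3.** *The operator $\mathsf H=(1-P_M)\widetilde N^*|_M$ is compact on $J$.*

*Proof.* The natural map $\gamma:\mathcal H\otimes K\to\mathcal N$ is bounded, intertwines the projections $Q_n$, and sends $\mathcal H\otimes H$ into $M$. On finitely supported vectors define
$$G=\sum_kG_{\beta_k}Q_{I_k},\qquad E=\sum_kE_{\beta_k}Q_{I_k},\qquad\Xi=G-\gamma(1-P)E=\mathcal C+\gamma PE.$$
Let $g\in J_0$. By (R2), $\bar zg-\mathcal Cg\in M$. Also $\gamma PEg\in M$. Hence $\mathsf Hg=(1-P_M)\Xi g$, and it suffices to show that $\Xi$ extends to a compact operator on $J$.

For $k\ge2$,
$$Q_{I_k}(1-P)Eg=Q_{I_k}A_kQ_{I_k^+}g+Q_{I_k}(1-P)(E-E_{\beta_k})Q_{I_k^+}g.$$
By (4.3) and (4.1), the norm of this vector is at most
$$Ck^{-3/5}\|Q_{I_k^+}g\|_0\le Ck^{-3/5+1/20}\|Q_{I_k^+}g\|_{\mathcal N}.$$
Together with Lemma 4.1(ii), this gives
$$\|Q_{I_k}\Xi g\|_{\mathcal N}\le C\big(\beta_k^{-1/4}+k^{-1/2}\big)\|Q_{I_k^+}g\|_{\mathcal N}.$$
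Each integer belongs to at most three of the sets $I_k^+$. Therefore the norm of $Q_{[n,\infty)}\Xi$ on $J_0$ tends to zero as $n\to\infty$.

It remains to see that each $Q_n\Xi$ is compact on $J_0$. This operator is a finite sum of bounded operators composed with $\mathcal CQ_n$ or with $E_\beta Q_m$, where $|m-n|\le1$. By Lemma 4.1(i), formula (4.2), and convergence of the Taylor expansion, the latter are norm limits of operators that factor through finitely many maps $g\mapsto\int_XbQ_mg\,dA$. On $J_0$, these maps take values in $Q_mH$, which is finite-dimensional by (d). ∎

### 4.4. Proof of Theorem 1.3: identification of the summands

The diagonal of $X\times X$ and its complement split $\mathcal N$ as $K\oplus\mathcal N'$. This splitting reduces $\widetilde N$, the first summand of $\widetilde N$ is $N$, and $\Gamma$ is the projection onto $K$. We now regard $P$ as a projection on $\mathcal N$.

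Let $\iota:H\to M$ be given by $\iota h=1\otimes h=(h,\iota'h)$. Each $Q_n\iota'$ has finite rank, and $\|Q_n\iota'h\|^2\le C\beta_k^{-1/2}\|Q_nh\|^2$ for $n\in I_k$. Hence $\iota'$ is compact. Thus the projection $P'$ onto $\iota H$ satisfies $P'\equiv P$. By (a), the compression of $S$ to $\iota H$ is equivalent to $T$ under $\sim$.

Put $P''=P_M-P'$. The operator $1-\iota P$ maps $R\otimes H_{\rm fin}$ into $J_0$, and so it maps $M$ into $J$. Since $PP''\equiv0$, we obtain
$$P''\equiv(1-\iota P)P'',\qquad\operatorname{ran}(1-\iota P)P''\subset J.\tag{4.7}$$
By (4.4), the operators $P\widetilde N$ and $P\widetilde N^*$ agree on $J$ with $PNZ\Gamma$ and $PN^*Z\Gamma$, which are compact by (c). By (4.7), $P'\widetilde NP''$ and $P'\widetilde N^*P''$ are compact. Hence
$$S\sim T\oplus L,\qquad L=P''S|_{\operatorname{ran}P''}.$$
Finally, $\mathsf HP''$ is compact by Lemma 4.3 and (4.7). By (2.1), $L$ is essentially normal. ∎

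## 5. Removing the normal summand

Let $N_0$, acting on $K_0\supset H_0$, be a normal extension of the operator $S_0$ from Section 2.

### 5.1. Opening a gap at one vector

**Lemma 5.1.** *Let $\lambda\in\Omega$ and $\varepsilon>0$. There are $r>0$, a normal operator $N_1$ on $K_0$ with $\|N_1\|\le\|N_0\|+1$, an operator $j:H_0\to K_0$, a unit vector $e\in H_0$, and functionals $\ell_0,\ell_1,\dots$ on $H_0$ with the following properties.*

- (i) *$jS_0=N_1j$, and $j$ differs from the inclusion by a compact operator of norm less than $\varepsilon$.*
- (ii) *$1_{\{|z-\lambda|<4r\}}(N_1)\,je=0$.*
- (iii) *$\ell_0(S_0-\lambda)=0$, $\ \ell_{k+1}(S_0-\lambda)=\ell_k$, $\ \ell_k(e)=\delta_{k0}$, and $\|\ell_k\|\le(8r)^{-k}$.*

*Proof.* Translate so that $\lambda=0$. Let $W=(S_0^*S_0)^{-1}S_0^*$, and let $e$ be a unit vector in $\ker S_0^*$. Then $WS_0=1$ and $We=0$. Hence $\ell_k=\langle W^k\cdot,e\rangle$ satisfy (iii) whenever $8r\|W\|\le1$.

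If $e\perp\ker N_0$, put $N_1=N_0$ and let $j_0$ be the inclusion. Otherwise, let $u$ be the normalized projection of $e$ onto $\ker N_0$. For small $\mu\ne0$, put
$$N_1=N_0+\mu\langle\cdot,u\rangle u,\qquad j_0h=h+\sum_{k\ge1}\mu^k\langle W^kh,u\rangle u.$$
In both cases $N_1$ is normal, $j_0S_0=N_1j_0$, and $j_0e=e\perp\ker N_1$. Moreover, $j_0$ differs from the inclusion by an operator of rank at most one and norm less than $\varepsilon/2$.

The vectors $e_r=1_{\{|z|<4r\}}(N_1)e$ tend to zero as $r\to0$. Put
$$jh=j_0h-\sum_{k\ge0}\ell_k(h)N_1^ke_r.$$
The series defines a compact operator of norm at most $2\|e_r\|$, and it intertwines $S_0$ with $N_1$ by (iii). Also $je=e-e_r$. Thus (i) and (ii) hold for small $r$. ∎

**Lemma 5.2.** *Fix the data of Lemma 5.1. Let $S$ be subnormal on $M$, let $D$ be normal on $E$, and let $F:M\to E$ be a finite rank operator with $\|F\|\le1$ and $F=1_{\{|z-\lambda|\le r\}}(D)F$. Then there are an integer $d$ and compact operators*
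$$c:M\to H_0\otimes\mathbb C^d,\quad V:M\to K_0\otimes\mathbb C^d,\quad\rho:H_0\otimes\mathbb C^d\to E,\quad y:M\to E$$
*such that*
$$(N_1\otimes1)V-VS=(j\otimes1)c,\qquad\rho(S_0\otimes1)=D\rho,\qquad F+yS-Dy+\rho c=0.\tag{5.1}$$
*Their norms are at most $C'\|F\|^{1/2}$, where $C'$ depends only on the data of Lemma 5.1.*

*Proof.* Again take $\lambda=0$. Let $N$ be a normal extension of $S$, and extend $F$ by zero on $M^\perp$. Split $F=F'+F''$, where $F'=F1_{\{|z|<2r\}}(N)$. By the singular value decomposition, we can factor $F'=-ba$ through some $\mathbb C^d$, with
$$\|a\|,\|b\|\le\|F\|^{1/2},\qquad a=a1_{\{|z|<2r\}}(N),\qquad\operatorname{ran}b\subset\operatorname{ran}F.$$
Define
$$c=e\otimes a,\qquad V=\sum_{k\ge0}N_1^{-k-1}je\otimes aN^k,\qquad\rho=\sum_{k\ge0}\ell_k\otimes D^kb,\qquad y=-\sum_{k\ge0}D^kF''N^{-k-1}.$$
The inverses of $N_1$ and $N$ are taken on the spectral subspaces of $\{|z|\ge4r\}$ and $\{|z|\ge2r\}$, respectively. All three series consist of finite rank operators and converge geometrically, with the asserted bounds.

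Telescoping gives $(N_1\otimes1)V-VN=je\otimes a$ and $yN-Dy=-F''$. Lemma 5.1(iii) gives $\rho(S_0\otimes1)=D\rho$ and $\rho c=ba=-F'$. Now restrict $c$, $V$, and $y$ to $M$. ∎

### 5.2. Proof of Theorem 1.4

By Lemma 2.2, we may assume that all eigenvalues of $D$ lie in $\Omega$. Let $S\equiv T\oplus D$ be subnormal, acting on $M$, with normal extension $N$.

Partition $\Omega$ into Borel sets $\Omega_m$, $m\ge1$, with compact closures in $\Omega$, so that each compact subset of $\Omega$ meets only finitely many of them. For each $m,n\ge1$, apply Lemma 5.1 with $\varepsilon=2^{-m-n}$ at the points of $\overline{\Omega}_m$. By compactness, there is a finite Borel partition $\Omega_m=\bigsqcup_i\Omega_{mni}$ such that each $\Omega_{mni}$ lies in one of the resulting discs $\{|z-\lambda|\le r\}$. Fix the corresponding data for each triple $(m,n,i)$. Choose $0<\delta_{mn}\le2^{-m-n}$ so that the constants from Lemma 5.2 satisfy
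$$\sum_iC'_{mni}\,\delta_{mn}^{1/2}\le2^{-m-n}.\tag{5.2}$$

The operator $S-T\oplus D$ is compact. By moving finitely many of the eigenvectors associated with each $\Omega_m$ into $D_2$, we can therefore write $D=D_1\oplus D_2$ with the following property. If $q:M\to E$ is the projection onto the space $E$ of $D_1$, then the compact operator $F=qS-D_1q$ satisfies
$$\|1_{\Omega_m}(D_1)F\|\le\delta_{m1}\qquad\text{for all }m.$$
Note that $\sigma_e(D_2)\subset\partial\Omega\subset Y$.

Grouping the terms of a singular value decomposition, write $1_{\Omega_m}(D_1)F=\sum_nF_{mn}$, where $F_{mn}=1_{\Omega_m}(D_1)F_{mn}$ has finite rank and $\|F_{mn}\|\le\delta_{mn}$. Apply Lemma 5.2 to each of the operators $1_{\Omega_{mni}}(D_1)F_{mn}$, whose sum is $F$.

Let $S'$, $N'$, and $j'$ be the direct sums of the corresponding operators $S_0\otimes1$, $N_1\otimes1$, and $j\otimes1$. Let $H'$ be the space of $S'$. Assemble the operators $c$ and $V$ into columns, assemble the operators $\rho$ into a row, and add the operators $y$. By (5.2), the resulting operators are compact; we denote them by the same letters. The operator $j'$ differs from the inclusion by a compact operator of norm at most $1/4$. From (5.1),
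$$N'V-VS=j'c,\qquad N'j'=j'S',\qquad\rho S'=D_1\rho,\qquad(q+y)S+\rho c=D_1(q+y).$$
On $M\oplus H'$ define
$$\widetilde S=\begin{pmatrix}S&0\\c&S'\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\V&j'\end{pmatrix},\qquad\widetilde q=\begin{pmatrix}q+y&\rho\end{pmatrix}.$$
The four identities say that
$$U\widetilde S=(N\oplus N')U,\qquad\widetilde q\,\widetilde S=D_1\widetilde q.$$
The operator $U$ is bounded below. Hence $U(\ker\widetilde q)$ is a closed invariant subspace of the normal operator $N\oplus N'$. Let $S_1$ be the restriction of $N\oplus N'$ to this subspace.

Since $\widetilde q$ is a compact perturbation of the coisometry $(q,0)$, the projection onto $\ker\widetilde q$ is a compact perturbation of the projection onto $\ker q\oplus H'$. Also, $U$ is a compact perturbation of an isometry, and $\widetilde S\equiv T\oplus D_1\oplus D_2\oplus S'$. It follows that an essentially unitary operator intertwines $T\oplus D_2\oplus S'$ with $S_1$ modulo compact operators. Its index becomes zero after adding a finite-dimensional zero summand to one of the two sides. Thus, for some finite $k,l\ge0$,
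$$T\oplus D_2\oplus S'\oplus0_k\sim S_1\oplus0_l.$$
The right side is subnormal. By Lemma 2.2, the left side is equivalent to $T$ under $\sim$. ∎

## Appendix A. Cauchy transforms and Vitushkin's scheme

Let $X\subset\mathbb C$ be compact and $R=R(X)$. For a measure $\sigma$ on $X$, put $\hat\sigma(\zeta)=\int(z-\zeta)^{-1}d\sigma(z)$. The integral converges absolutely for almost every $\zeta$. We use the following classical facts; see [Ga1, Chapters II and VIII].

- **(R1)** If $\sigma\perp R$, then $\hat\sigma=0$ off $X$. If also $f\in R$, then $\widehat{f\sigma}(\zeta)=f(\zeta)\hat\sigma(\zeta)$ at every $\zeta\in X$ where the integral for $\hat\sigma$ converges absolutely.
- **(R2)** Let $X_0\subset X$ be a Borel set such that $\hat\sigma=0$ almost everywhere off $X_0$ for every $\sigma\perp R$. For example, one may take $X_0=X$. Then
$$af-\mathcal C(1_{X_0}f\bar\partial a)\in R,\qquad f\in R,\quad a\in C_c^\infty(\mathbb C).$$
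Indeed, by (R1) and the Cauchy–Green formula, both terms have integral $\frac1\pi\int_Xf\hat\sigma\,\bar\partial a\,dA$ against any $\sigma\perp R$.
- **(R3)** The operator $\mathcal C:L^\infty(X,dA)\to C(X)$ is compact.
- **(R4)** Let $\varphi$ be smooth and supported in a closed disc $\Delta$ of radius $\delta$, and let $F\in C_c(\mathbb C)$. The function
$$T_\varphi F(z)=\frac1\pi\int\frac{F(\zeta)-F(z)}{\zeta-z}\,\bar\partial\varphi(\zeta)\,dA(\zeta)$$
belongs to $C_0(\mathbb C)$, satisfies $\bar\partial T_\varphi F=\varphi\bar\partial F$, and is bounded by $C\delta\|\bar\partial\varphi\|_\infty\operatorname{osc}_\Delta F$. If $F|_X\in R$, then $T_\varphi F|_X\in R$.

The use of Vitushkin's scheme to construct finite rank operators is known from proofs of the approximation property for $R(X)$; see [Ga2]. We need such operators on all of $C(X)$, together with a commutator estimate, so we include the argument.

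**Lemma A.1.** *There is a bounded sequence of finite rank operators $\theta_k$ on $C(X)$ such that $\theta_k(R)\subset R$, $\theta_k\to1$ strongly, and $\|[\theta_k,a]\|\to0$ for every multiplication operator $a\in C(X)$.*

*Proof.* Let $f\mapsto\tilde f$ be a Whitney extension followed by a fixed cutoff. Thus $\tilde f$ is a continuous extension of $f$, supported in a fixed disc. Its value at $z$ is the integral of $f$ against a positive measure of mass at most one, supported within distance $C\operatorname{dist}(z,X)$ of $z$.

For small $\delta$, choose a finite smooth partition of unity $\varphi_j$ on a neighborhood of that disc. We take $\varphi_j$ supported in a disc $\Delta_j$ of radius $\delta$, centered at a point $z_j$ of a square lattice of mesh $\delta$, with $\|\bar\partial\varphi_j\|_\infty\le C/\delta$. By (R4) and Liouville's theorem, $\tilde f=\sum T_{\varphi_j}\tilde f$.

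Let $A_j$ be the space of functions in $C_0(\mathbb C)$ that are analytic off $\Delta_j$. Let $A_j'$ be the subspace of those whose restriction to $X$ lies in $R$. Let $\Lambda_j:A_j\to\mathbb C^2$ record the first two Laurent coefficients at infinity.

Lift an Auerbach basis of $A_j'/(A_j'\cap\ker\Lambda_j)$, and extend its coordinate functionals by the Hahn–Banach theorem. This gives a finite rank operator $p_j':A_j\to A_j'$ of norm at most $4$, with $\Lambda_jp_j'=\Lambda_j$ on $A_j'$. The same construction for $A_j$ gives a finite rank operator $p_j''$ of norm at most $4$, vanishing on $\ker\Lambda_j$, with $\Lambda_jp_j''=\Lambda_j$. Then $p_j=p_j'+p_j''(1-p_j')$ is uniformly bounded, preserves $A_j'$, and satisfies $\Lambda_jp_j=\Lambda_j$. Put
$$\theta f=\sum_j(p_jT_{\varphi_j}\tilde f)|_X.$$
This operator has finite rank and preserves $R$.

Each function $(1-p_j)T_{\varphi_j}\tilde f$ has a triple zero at infinity. By (R4) and the maximum principle,
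$$|f(z)-\theta f(z)|\le C\sum_j\Big(1+\frac{|z-z_j|}\delta\Big)^{-3}\operatorname{osc}_{\Delta_j}\tilde f,\qquad z\in X.\tag{A.1}$$
This proves uniform boundedness, and strong convergence as $\delta\to0$.

Finally, let $a$ be Lipschitz, fix $z\in X$, and apply (A.1) to $(a-a(z))f$. On $\Delta_j$, the extension of this function is bounded by $C\operatorname{Lip}(a)(\delta+|z-z_j|)\|f\|$. Summation gives
$$\|[\theta,a]\|\le C\operatorname{Lip}(a)\,\delta\log(1/\delta).$$
Since Lipschitz functions are dense in $C(X)$, any sequence $\delta_k\to0$ will do. ∎

**Lemma A.2.** *Put*
$$\varepsilon_k(\zeta)=\sup\{|\theta_kf(\zeta)-f(\zeta)|:f\in R,\ \|f\|\le1\},\qquad X_0=\{\zeta\in X:\varepsilon_k(\zeta)\to0\}.$$
*Then the functions $\varepsilon_k$ are uniformly bounded, and $X_0$ satisfies the assumption of (R2).*

*Proof.* The functions $\varepsilon_k$ are bounded by $1+\|\theta_k\|$. They are lower semicontinuous, so $X_0$ is Borel.

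Let $\sigma\perp R$, $f\in R$, and $a\in C_c^\infty(\mathbb C)$. By (R2) for the set $X$, and because $\theta_k-1$ preserves $R$,
$$\int a(\theta_kf-f)\,d\sigma=\int[a,\theta_k]f\,d\sigma+\int(\theta_k-1)\mathcal C(f\bar\partial a)\,d\sigma.$$
By Lemma A.1 and (R3), this tends to zero uniformly on the unit ball of $R$. By density, the left side does so for every $a\in L^1(|\sigma|)$.

Take $a=(z-\zeta)^{-1}$, where $\zeta\in X$ is a point of absolute convergence. By (R1), $\varepsilon_k(\zeta)|\hat\sigma(\zeta)|\to0$. Hence either $\zeta\in X_0$ or $\hat\sigma(\zeta)=0$. ∎
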